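\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\NTP}{\mathrm{NTP}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\ACFA}{\mathrm{ACFA}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\GG}{\mathcal{G}}
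\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}

\title{Maximal valued difference fields and $\NTP_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\NTP_2$ passes from the residue field and the value group to a maximal valued difference field with an angular component, in any characteristic, if the value group is $p$-divisible and additive difference equations are solvable in the residue field. Elimination of field quantifiers is not assumed, and may fail. Both conditions are necessary for Hahn fields with an infinite fixed field on which the automorphism is not an isometry. In characteristic 0 we determine all $\NTP_2$ Hahn difference fields.
\end{abstract}

\maketitle

\section{Introduction}

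A valued field with an automorphism $\sigma$ interprets an ordered group, and its residue difference field usually has the independence property. The natural dividing line for such a structure is therefore $\NTP_2$, which contains both simplicity and $\NIP$. Chernikov and Hils \cite[Theorem 4.1]{CH14} proved that $\NTP_2$ passes from the residue difference field $k$ and the value difference group $\Gamma$ to the valued difference field under three assumptions: the residue characteristic is 0, there is an angular component commuting with $\sigma$, and the theory eliminates field quantifiers.

In residue characteristic 0, elimination of field quantifiers has since been established for $\sigma$-henselian fields with any action of $\sigma$ on $\Gamma$ (Durhan and Onay \cite{DO15}, see also Rideau \cite{Rid17}). The transfer theorem has been adapted to multiplicative fields with a lift and a section by Kesting \cite{Kes}, and to existentially closed fields of residue characteristic 0, in positive logic, by Dobrowolski, Gallinaro and Mennuni \cite{DGM}. In characteristic $p$, Dor and Hrushovski \cite{DH} have described the limit theory of the Frobenius. For valued fields without an automorphism, see Boissonneau \cite{Boi}.

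In characteristic $p$, field quantifiers cannot in general be eliminated. Let $k\models\ACFA_p$, let $\sigma$ act on the coefficients of $k((t^{\Q}))$, and let $\alpha\in k$ be fixed by $\sigma$. Then $t^{-1}$ and $t^{-1}+\alpha$ satisfy the same formulas without field quantifiers over $k$. For suitable $\alpha$, only the first is of the form $z^p-z$ with $\sigma(z)=z$.

We replace the elimination hypothesis by algebraic conditions, and then ask whether they are necessary. Let $p$ be the characteristic exponent of $k$. Call $k$ \emph{additively closed} if every non-zero difference polynomial $\sum\alpha_{ij}\sigma^i(X)^{p^j}$ over $k$ is surjective on $k$.

\begin{theorem*}[\ref{T:Main}]
Let $K$ be elementarily equivalent to a maximal valued difference field, of equal or mixed characteristic. Suppose that $\Gamma$ is $p$-divisible and $k$ is additively closed. Then $K$ is $\NTP_2$ if and only if its leading term structure $\RV$ is. If $K$ is equipped with an angular component commuting with $\sigma$, then it is $\NTP_2$ if and only if $k$ and $\Gamma$ are.
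\end{theorem*}

The conclusion also holds, in every characteristic, for all theories which eliminate field quantifiers, so \cite[Theorem 4.1]{CH14} is a special case of Theorem \ref{T:Main}. For Hahn fields there is a converse.

\begin{theorem*}[\ref{T:Hahn} and \ref{C:Zero}]
Let $K=k((\Gamma))$ be a Hahn difference field.
\begin{enumerate}
\item Suppose that the fixed field of $K$ is infinite and that $\sigma$ is not the identity on $\Gamma$. Then $K$ is $\NTP_2$ if and only if $k$ and $\Gamma$ are $\NTP_2$, $\Gamma$ is $p$-divisible and $k$ is additively closed.
\item Suppose that $k$ has characteristic 0. Then $K$ is $\NTP_2$ if and only if $k$ and $\Gamma$ are $\NTP_2$ and $\sigma$ has infinite order on $k$ or is the identity on $\Gamma$.
\end{enumerate}
\end{theorem*}

Part (2) is a complete classification. In characteristic $p$ some cases remain undecided, see Section \ref{S:Open}. Without an angular component, $\RV$ cannot be replaced by $k$ and $\Gamma$, even for an isometry in residue characteristic 0 (Proposition \ref{P:NoAc}).

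The proof of the first theorem has three parts. Linear algebra shows that formulas without field quantifiers are $\NTP_2$. These formulas miss only the action of $\sigma$ on wildly ramified algebraic extensions, and we amalgamate such actions along an indiscernible row, following the pattern of the independence theorem for $\ACFA$ \cite{ChHr99}. Finally we realise the amalgam in the given field by successive approximation on finite covers of polydiscs. The reductions of these covers turn out to be isogenies of vector groups. This phenomenon is familiar from the ramification theory of Abbes and Saito \cite{AS02,Sai}; here it comes from homogeneity.

Section \ref{S:Prelim} fixes the setting. Section \ref{S:Covers} treats the covers, and Section \ref{S:Lifts} the approximation argument. The main results are proved in Section \ref{S:Main}, and Section \ref{S:Open} lists open problems.

\section{Preliminaries on valued difference fields}\label{S:Prelim}

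\subsection{Notation and conventions}
A \emph{valued difference field} is a valued field $(K,v)$ with an automorphism $\sigma$ preserving the valuation ring. We also write $\sigma$ for the maps induced on $k$, on $\Gamma$ and on $\RV=K^\times/(1+\m)\cup\{0\}$. The structure $\RV$ consists of its multiplication, the embedded field $k$, the map to the ordered group $\Gamma$, the automorphism $\sigma$, and the angular component if one is given. Angular components always commute with $\sigma$. An embedding $g$ between subfields of a valued field is \emph{$\RV$-trivial} if $\rv(gx)=\rv(x)$ for all $x$.

When $p=1$, a $p$-group is trivial and ``prime to $p$'' is no condition. We use saturated models freely, which is harmless by absoluteness \cite{HK23}. \emph{Small} means of smaller cardinality than the model.

A formula $\varphi(x,y)$ has $\TP_2$ if there are $N<\omega$ and $(b_{ij})_{i,j<\omega}$ such that each row $\{\varphi(x,b_{ij})\}_j$ is $N$-inconsistent and each path $\{\varphi(x,b_{if(i)})\}_i$ is consistent. Otherwise it is $\NTP_2$. The array can be taken \emph{strongly indiscernible}: its rows are mutually indiscernible and form an indiscernible sequence \cite[Lemma 3.9]{CH14}.

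\subsection{Kaplansky fields}
By a \emph{Kaplansky field} we mean a henselian valued field all of whose finite extensions have degree prime to $p$. These are usually called algebraically maximal Kaplansky fields. They are perfect, and their value groups are $p$-divisible. In the next statement there is no $\sigma$.

\begin{fact}\label{F:Kap}\mbox{}
\begin{enumerate}
\item A maximal valued field is Kaplansky if its value group is $p$-divisible and all non-zero additive polynomials are surjective on its residue field. A relatively algebraically closed subfield of a Kaplansky field is Kaplansky.
\item A Kaplansky field $F$ has a unique maximal immediate extension up to $F$-isomorphism. Every $|F|^+$-saturated Kaplansky extension of $F$ contains a copy of it.
\item Let $K$ be a saturated Kaplansky field and $\rho$ an automorphism of $\RV$. Every embedding $f$ of a small subfield into $K$ with $\rv\circ f=\rho\circ\rv$ extends to an automorphism of $K$ inducing $\rho$.
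\end{enumerate}
\end{fact}

For (1) and (2) see \cite{Kap42,Kuh18}. Part (3) is the back-and-forth form of quantifier elimination relative to $\RV$, see \cite[Theorem 2.6]{Kuh94} and \cite[Appendix A]{HH19}. We also need the stability theorem.

\begin{fact}[\cite{Kuh10}]\label{F:Stab}
A finitely generated extension of an algebraically closed valued field for which Abhyankar's inequality is an equality is a defectless field.
\end{fact}

\subsection{$\sigma$-Kaplansky fields}
For a perfect difference field $k$, let $\Phi(x)=x^p$ and let $R_k$ be the skew Laurent ring $k[\sigma^{\pm1},\Phi^{\pm1}]$, or $k[\sigma^{\pm1}]$ if $p=1$. It is a noetherian domain, hence an Ore domain. A difference field $k$ is additively closed if and only if it is perfect and every non-zero element of $R_k$ is surjective on $k$. Such a field is infinite. Models of $\ACFA$ are additively closed.

\begin{definition}
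A non-trivially valued difference field is \emph{$\sigma$-Kaplansky} if it is elementarily equivalent to a maximal one, $\Gamma$ is $p$-divisible, and $k$ is additively closed.
\end{definition}

The underlying valued field is then Kaplansky. We write $B(x,\gamma)$ for the closed ball with centre $x$ and valuative radius $\gamma$.

\begin{lemma}\label{L:Zorn}
Let $D$ be a non-empty subset of a spherically complete valued abelian group, and $\gamma:D\to\Gamma\cup\{\infty\}$. Suppose that for all $x\in D$ we have $B(x,\gamma(x))\subseteq D$ and $\gamma(x')\geq\gamma(x)$ for all $x'\in B(x,\gamma(x))$, with strict inequality for some such $x'$ if $\gamma(x)<\infty$. Then $\gamma$ takes the value $\infty$. The same holds for definable $D$ and $\gamma$ in a $\sigma$-Kaplansky field.
\end{lemma}

\begin{proof}
By Zorn's lemma one of the balls $B(x,\gamma(x))$ is minimal, and then $\gamma(x)=\infty$. For definable data the assertion is a first order scheme.
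\end{proof}

\section{Finite covers of boxes}\label{S:Covers}

This section concerns valued fields without $\sigma$. Let $E\subseteq K$ be Kaplansky fields, with $K$ non-trivially valued. Let $\Omega$ be a saturated model of $\ACVF$ in which $K$ is small. Here $\O$, $\m$ and $\kappa$ are the valuation ring, maximal ideal and residue field of $\Omega$. Put $C=E^{\alg}$ and $\GG=\Aut(\Omega/K)$. Let $H$ be the group of $\RV$-trivial automorphisms of $\Omega$ over $E$; it is normalised by $\GG$.

By Fact \ref{F:Kap}(3), tuples $y,y'$ are $H$-conjugate if and only if $\rv P(y)=\rv P(y')$ for all polynomials $P$ over $E$. For a small subfield $F$, the $\RV$-trivial automorphisms of $\Omega$ over $F$ induce on $F^{\alg}$ exactly the ramification group of $F$. This is a pro-$p$ group, and it is trivial if $F$ is Kaplansky. In particular $H$ fixes $C$.

\subsection{Components}
A \emph{box} is a set $B=B(b,r)=\prod_{i<n}B(b_i,r_i)\subseteq\Omega^n$ with $r\in\Gamma_\Omega^n$. We write $r<r'$ if $r_i<r_i'$ for all $i$, and then call $B(b,r')$ \emph{strictly smaller} than $B$. Choose $t_i$ of value $r_i$. The coordinates $h_i=(x_i-b_i)/t_i$ give a reduction map $B\to\kappa^n$, $x\mapsto\bar x$, and a Gauss valuation $w_B$ on $\Omega(x)$ with residue field $\kappa(h)$. Restricting to a suitable line, one sees:
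\begin{equation}\label{E:Lift}
\text{if $P\in\O[h]$ and $\bar P\neq0$, then every zero of $\bar P$ lifts to a zero of $P$ in $B$.}
\end{equation}
So a polynomial without zeros in $B$ is a constant times an element of $1+\m[h]$.

A \emph{cover} $\pi:Y\to\A^n$ is the normalisation of $\A^n_E$ in a finite separable extension of $E(x)$ which is regular over $E$. We identify $Y$ with $Y(\Omega)$. Let $A_B$ be the integral closure of $(1+\m[h])^{-1}\O[h]$ in $\Omega(Y)$, and let $Y_B$ be the reduced spectrum of $A_B/\m A_B$. By going-down, the irreducible components of $Y_B$ correspond to the extensions $w$ of $w_B$ to $\Omega(Y)$, and their function fields are the residue fields $\kappa(w)$. Hence $\bar\pi:Y_B\to\A^n_\kappa$ is finite, and surjective on each component. Put
\[m(B)=\text{the number of such }w,\qquad s(B)=\sum_w[\kappa(w):\kappa(h)]_{\mathrm{sep}}.\]
The elements of $A_B$ are $\O$-valued on $\pi^{-1}(B)$, which gives a map $\spe:\pi^{-1}(B)\to Y_B$. By going-down again, it sends $\pi^{-1}(x)$ onto $\bar\pi^{-1}(\bar x)$ for each $x\in B$.

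The preimages under $\spe$ of the connected components of $Y_B$ are the \emph{$B$-components}. Each of them maps onto $B$. An element of $A_B$ with finitely many residues on $\pi^{-1}(B)$ has constant residue on each $B$-component. If $B'\subseteq B$, then $A_B\subseteq A_{B'}$, so each $B'$-component lies in a $B$-component.

\begin{lemma}\label{L:Sep}\mbox{}
\begin{enumerate}
\item Each $B$-component is defined in $\pi^{-1}(B)$ by $f\in\m$, for some regular function $f$ on $Y$ mapping $\pi^{-1}(B)$ into $\m\cup(1+\m)$.
\item If a regular function $f$ maps $\pi^{-1}(B)$ into a finite union of disjoint open balls, then it maps each $B$-component into one of them.
\end{enumerate}
In particular, lying in different $B$-components is a disjunction of formulas over $E$ in the two points and the parameters of $B$.
\end{lemma}

\begin{proof}
For (1), lift an idempotent and clear the denominator. For (2), let $v(z-c)>v(t)$ be one of the balls. Choose $c'$ with $v(c'-c)=v(t)$ such that the ball $v(z-c')>v(t)$ meets none of them. Then $g=t/(f-c')$ is $\O$-valued on $\pi^{-1}(B)$ and has finitely many residues, one of which occurs exactly where $f$ lies in the chosen ball. The norm of $f-c'$ has no zero in $B$, so $ug$ is regular for some $u\in1+\m[h]$. The characteristic polynomial of $ug$ has coefficients which are $\O$-valued on $B$, hence in $\O[h]$. Thus $g\in A_B$.
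\end{proof}

\begin{lemma}\label{L:Count}\mbox{}
\begin{enumerate}
\item The function $m$ is definable over $E$, uniformly in all models of $\ACVF$ containing $E$.
\item Every $b\in B$ lies in a strictly smaller box $B'$ with $m(B')\leq s(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\O_B$ be the valuation ring of $w_B$. We claim that $m(B)=j$ if and only if some basis of $\Omega(Y)$ over $\Omega(x)$ spans an $\O_B$-algebra whose reduction is a product of $j$ fields. The norm defined by such a basis is power-multiplicative, so the algebra is the integral closure of $\O_B$ and $m(B)=j$. Conversely, by Fact \ref{F:Stab}, a lift of a $\kappa(h)$-basis of $\prod_w\kappa(w)$ is such a basis. Once degrees are bounded, the existence of the basis is a first order condition, because geometric reducedness and the number of irreducible components are constructible in families. So the finitely many level sets of $m$ are $\bigvee$-definable, and hence definable.

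(2) Let $M\prec\Omega$ be small and contain $E$, $b$ and the $t_i$. Compose $v$ with a non-trivial valuation of $\kappa$ which is trivial on the residue field of $M$. This gives $v'$ with $M\prec(\Omega,v')$. Take $\varepsilon$ with $v(\varepsilon)=0<v'(\varepsilon)$. The Gauss valuation of the $v'$-box with centre $b$ and radii $v'(\varepsilon t_i)$ is composed of $w_B$ and a valuation of $\kappa(h)$. It therefore has at most $s(B)$ extensions. By (1), a box as required exists in $M$, and so in $\Omega$.
\end{proof}

\subsection{Admissible boxes}
For $a\in(K\setminus E)^n$ put
\[\BB(a)=\{x\in\Omega^n: v(x_i-a_i)>v(a_i-e)\text{ for all $i$ and all }e\in E\}.\]
Boxes contained in $\BB(a)$, and their radii, are called \emph{admissible}. Any two points of $\BB(a)$ lie in an admissible box. Call $a$ \emph{free} if no non-zero polynomial over $E$ has a zero in $\BB(a)$, and either all or none of the sets $v(a_i-E)$ have a maximum. In that case $\BB(a)$ is an $H$-orbit, by (\ref{E:Lift}), and $H$ has finitely many orbits on $\pi^{-1}(\BB(a))$. Fix a free tuple $a$. If $p>1$, varieties over $\kappa$ are considered up to perfection.

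\begin{lemma}\label{L:Group}
Let $B$ be admissible.
\begin{enumerate}
\item Each $B$-component lies in one $H$-orbit.
\item Each connected component $U$ of $Y_B$, with any origin above $0$, is canonically a group isomorphic to $\Ga^n$, and $\bar\pi:U\to\Ga^n$ is an isogeny. Automorphisms of $U$ lying over translations are translations. This applies to the elements of $H$ which preserve the corresponding $B$-component.
\item If $\spe y=\spe y'$, then $y$ and $y'$ lie in one $B'$-component for some strictly smaller $B'$.
\item As $B'$ ranges over the boxes in $B$, lying in the same $B'$-component is a definable relation.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A non-zero $f\in E[Y]$ has no zero above $\BB(a)$, as its norm has none, and $\rv f$ takes finitely many values there. Apply Lemma \ref{L:Sep}(2).

(2) Let $\Lambda$ be the group of automorphisms of $Y_B$ lying over translations of $\A^n_\kappa$. It preserves the finite-dimensional spaces of functions with bounded pole order above the hyperplane at infinity, so it is a linear algebraic group. An element of $H$ which maps some point of $B$ into $B$ stabilises $B$. It fixes $\kappa$ and the $\rv(t_i)$, so it induces an element of $\Lambda$. Hence $\Lambda\to\Ga^n$ is onto, with finite kernel, and $\Lambda$ has finitely many orbits on $Y_B$.

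By connectedness, $\Lambda^0$ is commutative, and killed by $p$ if $p>1$. So it is a vector group. Its orbits all have dimension $n$, so they are closed. As there are finitely many, they are the connected components. This gives the group structure. If $\lambda$ is an automorphism of $U$ over a translation, then $u\mapsto\lambda(u)-u$ has finite image, so it is constant.

(3) By (2), every fibre of $\bar\pi$ has $s(B)$ points. Apply Lemma \ref{L:Count}(2) to $\pi(y)$, and enlarge $B'$, keeping it strictly smaller than $B$, so that it contains $\pi(y')$. There are at most $s(B)$ many $B'$-components. The map $\spe$ for $B$ is constant on each of them, and it takes $s(B)$ values on their union.

(4) By (2) there are exactly $m(B')$ many $B'$-components. So $y,y'$ lie in the same one if and only if there are $m(B')-1$ points in pairwise different components, none of which contains $y$ or $y'$. Thus both the relation and its negation are $\bigvee$-definable.
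\end{proof}

\begin{lemma}\label{L:Big}
Any two $H$-conjugate points $y,y'$ above $\BB(a)$ lie in one $B$-component for some admissible $B$.
\end{lemma}

\begin{proof}
Suppose first that no $v(a_i-E)$ has a maximum. For $e\in E^n$, the box $B_e$ with centre $e$ and radii $v(a_i-e_i)$ is defined over $E$ and contains $\BB(a)$. Its finitely many components are definable and are permuted by $\Aut(\Omega/C)$. So they are defined over the model $C$, and $y,y'$ lie in the same one. Let $r$ realise the limit type over $Eyy'$ of the radii of $B_e$, along a cofinal ultrafilter. Then $B(\pi y,r)$ is admissible and contains $\pi y'$. It is as required, by the last assertion of Lemma \ref{L:Sep}.

In the other case, after a translation, $\BB(a)=\{x:\rv x_i=\rv a_i\text{ for all }i\}$. Let $B=B(0,(va_i)_i)$. We show that $s(B)$ is at most the number of $H$-orbits above $\BB(a)$. This suffices. Indeed, Lemma \ref{L:Count}(2) then gives an admissible box with at most that many components, which we may enlarge to contain $\pi y$ and $\pi y'$. By Lemma \ref{L:Group}(1), its components are the traces of the orbits.

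By (\ref{E:Lift}), $w_B$ restricts on $C(x)$ to the valuation $P\mapsto vP(a)$. Let $v_1$ be an extension of this valuation to $C(Y)$, with local degree $d$, value groups $\Gamma_0\subseteq\Gamma_1$ and residue fields $l_0\subseteq l_1$. Let $q$ be the product of the $p$-part of $[\Gamma_1:\Gamma_0]$ and the inseparable degree of $l_1/l_0$. Let $w$ extend both $v_1$ and $w_B$ to $\Omega(Y)$.

Choose $u_i\in C(Y)$ and $u_i'\in C(x)$ whose values are bases of $\Gamma_1/vC$ and $\Gamma_0/vC$, with $w(u'_i)\equiv e_iw(u_i)$ modulo $vC$. Let $z_i,z'_i\in\kappa(w)$ be their residues after division by elements of $\Omega$ of the same value. Then $\kappa(h)=\kappa l_0(z')$. Comparing transcendence degrees, we see that Abhyankar's inequality for $C(x)/C$ is an equality, that $l_0$ is algebraically independent from $\kappa$ over the residue field of $C$, and that $z'$ is algebraically independent over $\kappa l_0$. The residue field of $C$ is algebraically closed, so $l_1$ is linearly disjoint from $\kappa(h)$ over $l_0$. Also $z_i^{e_i}\in(\kappa l_1)^\times z'_i$. The tower $\kappa l_0(z')\subseteq\kappa l_1(z')\subseteq\kappa l_1(z)$ now shows that $\kappa(w)/\kappa(h)$ has inseparable degree at least $q$. So the $w$ above $v_1$ contribute at most $d/q$ to $s(B)$.

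On the other hand, $v_1$ has no defect by Fact \ref{F:Stab}, so $d/q$ is the tame part of its local degree. This is the number of orbits of the ramification group on those points of $\pi^{-1}(a)$ which induce $v_1$. Now sum over $v_1$.
\end{proof}

\subsection{Rational points and rational radii}
A coset of a closed subgroup of a vector group contains the average of any family of its points whose size is prime to $p$. In particular, if it is defined over $k$, then it has a $k$-point: average the conjugates of a $k^{\alg}$-point.

\begin{lemma}\label{L:Rat}
Let $y\in Y(K)$, and let $B=B(\pi y,r)$ be admissible with $r\in\Gamma_K^n$. Choose the $t_i$ in $K$. Let $U$ be the component of $Y_B$ with origin $\spe y$. Then $U$ is $\GG$-equivariantly isomorphic to $\Ga^n$, and so is defined over $k$. If $u\in U(k)$ and $b\in B\cap K^n$ satisfy $\bar\pi(u)=\bar b$, then $u=\spe z$ for some $z\in Y(K)$ above $b$. In particular the $B$-component of $y$ has a $K$-point above every $K$-point of $B$.
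\end{lemma}

\begin{proof}
As $K^{\alg}\prec\Omega$, finitely many functions over $K^{\alg}$ have residues which separate the $s(B)$ points in each fibre of $\bar\pi$. So $U$ is defined over the residue field of a finite extension $K'$ of $K$, with $\Aut(\Omega/K')$ acting naturally. The group $\GG$ acts semilinearly on $U$ and fixes the origin. By Lemma \ref{L:Group}(2) it acts through its quotient $\Aut(\kappa/k)$. By Galois descent $U$ is a $k$-form of $\Ga^n$, and this form is trivial since $k$ is perfect.

The finite set $\Theta=\{z\in\pi^{-1}(b):\spe z=u\}$ is non-empty, $\GG$-stable and contained in an $H$-orbit. An element of $H$ which maps one point of $\Theta$ to another fixes $b$ and $u$, so it stabilises $\Theta$. Thus the stabiliser of $\Theta$ in $H$ induces a transitive group of permutations. This is a $p$-group, as it comes from the ramification group of $E(b)$. It is normalised by $\GG$, which acts through a group of order prime to $p$. Under these conditions $\GG$ has a fixed point, by Glauberman's lemma \cite[Lemma 3.24]{Isa08}. This point lies in $Y(K)$. For the last assertion, $\bar\pi:U(k)\to k^n$ is onto by averaging.
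\end{proof}

Now let $Y,Y'$ be covers of $\A^n$, and $a,a'$ free tuples. Let $W$ be the $H$-orbit of a $K$-point of $Y\times Y'$ above $\BB(a)\times\BB(a')$. Assume that its Zariski closure $\widehat W$ has finitely many $H$-orbits above this set. Then $W$ is cut out there in $\widehat W$ by prescribing $\rv P_j$ for finitely many polynomials $P_j$ over $E$.

Let $q$ be any $K$-point of $Y\times Y'$ above $\BB(a)\times\BB(a')$. For admissible $r\in\Gamma_\Omega^{2n}$, let $[q]_r$ be the product of the two components containing $q$, for the boxes of radii $r$. Let $U\times U'$ be its reduction, with origin $\spe q$. Put
\[V_r=\spe(W\cap[q]_r)\subseteq U\times U',\qquad S_q=\{r\text{ admissible}:V_r\neq\emptyset\}.\]
The set $S_q$ is downward closed among admissible radii. By Lemma \ref{L:Group}(4), the relation $r\in S_q$ is definable as long as the boxes stay in fixed admissible boxes.

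\begin{lemma}\label{L:Radii}\mbox{}
\begin{enumerate}
\item If $r\in S_q$, then $V_r$ is a coset of a closed subgroup. If $0\in V_r$, then $S_q$ contains some $r'>r$.
\item For each admissible $r^0$ there is a finite $\Sigma\subseteq\Gamma_K\cup\{\infty\}$ with the following property. If $r^0<r\in S_q$, then there is $\hat r\in\Sigma^{2n}$ with $r\leq\hat r$ such that $S_q$ contains all admissible $r'\leq\hat r$.
\item If $S_q$ contains all admissible radii, then $q\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stabiliser of $[q]_r$ in $H$ is transitive on $W\cap[q]_r$ and acts on $U\times U'$ by translations. So $V_r$ is a coset of a subgroup, which is constructible and hence closed. The second assertion follows from Lemma \ref{L:Group}(3).

(2) We first show that $S_q$ is closed among admissible radii. Let $r$ be in its closure. Take $f,f'$ defining the two factors of $[q]_r$ as in Lemma \ref{L:Sep}(1). Take a small model $M\supseteq K$ over which $f$, $f'$, $r$ and an admissible radius below $r$ are defined. Let $\varepsilon>0$ be less than all positive elements of $\Gamma_M$, and let $w\in W\cap[q]_{r-\varepsilon}$. Let $v^*$ be the coarsening of $v$ by the convex subgroup generated by $\varepsilon$, so that $M\prec(\Omega,v^*)$ and $\m^*\subseteq\m$.

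The $v$-boxes of radii $r-\varepsilon$ lie in the $v^*$-boxes of radii $r$, so above them $f$ and $f'$ have values in $\m^*\cup(1+\m^*)$. By Lemma \ref{L:Sep}(2), their values at $w$ lie in $\m$, hence in $\m^*$. Each $\rv P_j$ takes finitely many values on $\widehat W$ above the boxes of radii $r$. So $\rv^*P_j(w)=\rv^*\mu_j$ for some $\mu_j\in M$, and $\rv\mu_j=\rv P_j(w)$ is the prescribed value. Thus $w$ satisfies in $(\Omega,v^*)$ the formula over $M$ which defines $W\cap[q]_r$, and $r\in S_q$.

Next let $r\in S_q$ have no coordinate in $\Gamma_K$. The group $(\Gamma_K+\sum\Z r_i)/\Gamma_K$ is finitely generated, with torsion prime to $p$. So it has a finite group $T$ of characters with values in $\kappa^\times$, of order prime to $p$, such that no $r_i$ is killed by all of $T$. Extend $\chi\in T$ to $\Gamma_\Omega/\Gamma_K$. By Fact \ref{F:Kap}(3), the automorphism $\xi\mapsto\chi(v\xi)\xi$ of $\RV(\Omega)$ lifts to $\GG$. The lift induces an automorphism of the variety $U\times U'$ which fixes $0$, preserves $V_r$ and lies over the diagonal map $(\chi(r_i))_i$. By connectedness it is additive and is determined by $\chi$. So $T$ acts on $U\times U'$. The endomorphism $\sum_{\chi\in T}\chi$ lies over zero, so it is zero. Averaging a point of $V_r$ over $T$ gives $0\in V_r$. By (1), $r$ is an interior point of $S_q$.

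So the boundary of $S_q$ in the region $r>r^0$, which is definable, is covered by the hyperplanes $r_i=c$ with $c\in\Gamma_K$. By saturation finitely many $c$ suffice. Let $\Sigma$ consist of these and $\infty$, and let $\hat r_i$ be the least element of $\Sigma$ which is $\geq r_i$. For small $\varepsilon>0$, the definably connected set $\prod_i(r_i-\varepsilon,\hat r_i)$ meets $S_q$ and misses its boundary, so it lies in $S_q$. As $S_q$ is closed and downward closed, (2) follows.

(3) By continuity of roots and Lemma \ref{L:Sep}(2), every neighbourhood of $q$ contains some $[q]_r$. The set $W$ is closed in the valuation topology.
\end{proof}

\section{Automorphisms with a given action on $\RV$}\label{S:Lifts}

In this section $K$ is a saturated $\sigma$-Kaplansky field. We extend $\sigma$ to $\Omega$. In residue characteristic 0 the results below follow from \cite{DO15}. Step I of the proof is the usual Newton approximation, as in \cite{Kap42,Azg10,DO15}.

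\begin{proposition}\label{P:Lift}
Let $E\subseteq F$ be small subfields of $K$, where $\sigma(E)=E$ and $E$ is relatively algebraically closed in $K$. Let $\tau$ be an automorphism of $F$ which agrees with $\sigma$ on $E$ and satisfies $\rv(\tau x)=\rv(\sigma x)$ for all $x\in F$. Then there is an $\RV$-trivial embedding $g:F\to K$ over $E$ with $g\tau=\sigma g$.
\end{proposition}

\begin{proof}
We may assume that $(F,\tau)$ is $\sigma$-Kaplansky. Indeed, extend $\sigma^{-1}\tau$ to an $\RV$-trivial automorphism of $K$, and enlarge $F$ to a small elementary substructure of $(K,\tau)$. By Fact \ref{F:Kap}(2), $\tau|_F$ extends to a maximal immediate extension of $F$ inside $K$. Take a small elementary substructure of this containing $F$.

By Zorn's lemma, take a maximal embedding of the required kind defined on a relatively algebraically closed difference subfield of $F$. By Fact \ref{F:Kap}(3) it extends to an $\RV$-trivial embedding of $F$. Replacing $F$ by its image, we may assume that it is the identity, and we rename its domain $E$. So $E$ is Kaplansky and relatively algebraically closed in $F$. Suppose that there is $a\in F\setminus E$. Put $a_i=\tau^i(a)$ and $\BB_i=\BB(a_i)=\sigma^i(\BB_0)$.

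\smallskip
\emph{Step I: choice of a generator.} Suppose that some non-zero $G\in E[X_0,\ldots,X_n]$ has a zero in $\BB_0\times\dots\times\BB_n$. Choose it with $(n,\deg_{X_n}G,\deg G)$ lexicographically least. We show that $G(x):=G(x,\tau x,\ldots,\tau^nx)$ has a root in $\BB_0\cap F$.

For $\nu\neq0$, the Taylor coefficient $G_\nu$ has a constant value $g_\nu$ on $\BB_0\times\dots\times\BB_n$. Call $\nu$ \emph{additive} if it is a power of $p$ times a unit vector. If $\nu$ is not additive, then $\binom{\nu}{\mu}$ is prime to $p$ for some $\mu\leq\nu$ other than $0$ and $\nu$. If moreover $G_\nu\neq0$, then (\ref{E:Lift}) applied to $G_\mu$ gives $g_\mu+\mu\cdot r<g_\nu+\nu\cdot r$ for all admissible $r$. So $\min_{\nu\neq0}(g_\nu+\nu\cdot r)$ is attained only at additive $\nu$. For $x\in\BB_0\cap F$, define $\gamma(x)\in\Gamma_F\cup\{\infty\}$ as the solution $\gamma$ of
\[vG(x)=\min_{\nu\text{ additive}}\bigl(g_\nu+\nu\cdot(\gamma,\sigma\gamma,\ldots,\sigma^n\gamma)\bigr).\]
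It exists as $\Gamma_F$ is $p$-divisible. Since $G$ has a zero in an admissible box around $(x,\ldots,\tau^nx)$, we have $B(x,\gamma(x))\subseteq\BB_0$. If $v(t)=\gamma(x)<\infty$ and $v(u)\geq0$, then $G(x+tu)/G(x)$ has residue $1+L(\bar u)$ for a non-zero additive difference polynomial $L$. So Lemma \ref{L:Zorn}, applied in $F$ to $B(a,\gamma(a))$, gives a root.

Replace $a$ by this root, which does not change the $\BB_i$. Then $n\geq1$, the tuple $(a_0,\ldots,a_{n-1})$ is free, and it is a transcendence basis of $E(a_i:i\in\Z)$ over $E$. Let $Z$ be the set of zeros of $G$ in $\BB_0\times\dots\times\BB_n$. Division by $G$ in the variable $X_n$ shows that $\rv P$ is constant on $Z$ for each $P$ over $E$. So $Z$ is an $H$-orbit.

If there is no such $G$, then all tuples of consecutive $a_i$ are free. In this case we may shift the indices and take $n$ as large as we wish, and we put $Z=\BB_0\times\dots\times\BB_n$.

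\smallskip
\emph{Step II: reduction to a cover.} Let $F_0$ be the relative algebraic closure of $E(a_i:i\in\Z)$ in $F$. We will embed $F_0$ as required, contradicting maximality. Up to purely inseparable extensions, any finite part of $F_0$ lies in $E(c)$, where $c\in Y(F_0)$ is a generic point of a cover $Y$ and $\pi(c)=(a_0,\ldots,a_{n-1})$. Let $W\subseteq Y\times Y^\sigma$ be the $H$-orbit of $(c,\tau c)$. By saturation it suffices to find $y\in Y(K)$ with $(y,\sigma y)\in W$. Suppose that there is none.

Lemma \ref{L:Radii} applies to $W$ and the free tuples $(a_0,\ldots,a_{n-1})$ and $(a_1,\ldots,a_n)$, since the relevant part of $\widehat W$ is finite over $Z$. Write
\[\vec x=(x,\sigma x,\ldots,\sigma^{n-1}x),\qquad r(\gamma)=(\gamma,\ldots,\sigma^{n-1}\gamma,\ \sigma\gamma,\ldots,\sigma^n\gamma).\]
For $x\in\BB_0\cap K$ and $y\in Y(K)$ above $\vec x$, put $S_y=S_{(y,\sigma y)}$. Let $r\in S_y$, and take $\hat r$ as in Lemma \ref{L:Radii}(2). By Lemma \ref{L:Radii}(3), some coordinate of $\hat r$ is finite. So there is a largest $\gamma\in\Gamma_K$ with $r(\gamma)\leq\hat r$, and $r(\gamma)_i\geq r_i$ for some $i$. Hence $r(\gamma)$ is admissible and belongs to $S_y$. As $\Sigma$ is finite, it follows that if $S_y\neq\emptyset$, then there is a largest $\gamma(y)\in\Gamma_K$ with $r(\gamma(y))\in S_y$, and
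\begin{equation}\label{E:Gain}
r(\gamma)<r\in S_y\quad\text{implies}\quad\gamma<\gamma(y).
\end{equation}

By Fact \ref{F:Kap}(3) there is $y_0\in Y(K)$ above $\vec a$ which is $H$-conjugate to $c$. Then $\sigma y_0$ is $H$-conjugate to $\tau c$, so $S_{y_0}\neq\emptyset$ by Lemma \ref{L:Big}. If $y$ lies above $\vec x$ and $x'\in B(x,\gamma(y))\cap K$, then Lemma \ref{L:Rat} gives a $K$-point $y'$ above $\vec x{}'$ in the component of $y$, and $\gamma(y')\geq\gamma(y)$. For $x\in D=B(a,\gamma(y_0))\cap K$, let $\gamma(x)$ be the largest $\gamma(y)$ with $y$ above $\vec x$. This function is definable in $K$: inside the boxes of radii $r(\gamma(y_0))$, the relation $r\in S_q$ is definable in $\Omega$ and $\GG$-invariant, hence quantifier-free definable over $K$. To contradict Lemma \ref{L:Zorn}, it remains to increase $\gamma$ inside $B(x,\gamma(x))$.

\smallskip
\emph{Step III: the residual equation.} Let $y$ lie above $\vec x$, with $\gamma=\gamma(y)=\gamma(x)$. Take $t\in K$ of value $\gamma$, and use the coordinates $(X_i-\sigma^ix)/\sigma^it$. Let $V=V_{r(\gamma)}\subseteq U\times U'$. Identify $U$ with $\Ga^n$ by Lemma \ref{L:Rat}, and transport this identification to $U'$ by $\sigma$. Then $\sigma:U(k)\to U'(k)$ acts coordinatewise. The set $V$ is a coset of a closed subgroup, and is defined over $k$. Let $V_0$ be the identity component of that subgroup. We claim that
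\[\Psi:V_0(k)\to U'(k),\qquad(u,u')\mapsto u'-\sigma u,\]
is surjective.

The image of $V_0$ under $(\bar\pi,\bar\pi)$ consists of pairs $((z_0,\ldots,z_{n-1}),(z_1,\ldots,z_n))$, so we view it as a subgroup $Z_0$ of $\Ga^{n+1}$. The set $W$ maps onto $Z$, and the finitely many products of components which meet $W$ are $H$-conjugate. So the reduction of $Z\cap\prod_{i\leq n}B(\sigma^ix,\sigma^i\gamma)$ is a finite union of cosets of $Z_0$. By (\ref{E:Lift}), $\dim Z_0\geq n$. Thus $Z_0$ contains the kernel of a non-zero additive polynomial $\ell(z_0,\ldots,z_n)$ over $k$. Given $e\in k^n$, the substitution $z_{i+1}=\sigma z_i+e_i$ turns $\ell(z)=0$ into an equation $L(z_0)=\text{constant}$ with $0\neq L\in R_k$. This has a solution in $k$, and the resulting point of $Z_0(k)$ lifts to $V_0(k)$ by averaging. So $\bar\pi\circ\Psi$ is onto, and the image of $\Psi$ has finite index.

As $V_0$ is a vector group over $k$, the map $\Psi$ is given by a matrix over $R_k$ with $n$ rows. These rows are left independent, since a non-trivial relation would define a surjection $k^n\to k$ vanishing on the image of $\Psi$. So the matrix has a right inverse over the skew field of fractions. Clearing denominators gives $\Psi\Psi'=L'\cdot\mathrm{Id}$ with $\Psi'$ over $R_k$ and $0\neq L'\in R_k$. Since $L'$ is surjective, the claim follows.

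Now $V(k)\neq\emptyset$, so there is $u\in U(k)$ with $(u,\sigma u)\in V$. Then $\bar\pi(u)$ has the form $(z,\sigma z,\ldots,\sigma^{n-1}z)$, so it is the reduction of $\vec x_1$ for some $x_1\in B(x,\gamma)\cap K$. By Lemma \ref{L:Rat} there is $y_1\in Y(K)$ above $\vec x_1$ with $\spe y_1=u$. Lemma \ref{L:Radii}(1) and (\ref{E:Gain}) give $\gamma(y_1)>\gamma$.
\end{proof}

\begin{corollary}\label{C:Types}
Let $f:E\to E'$ be an isomorphism between small relatively algebraically closed difference subfields of $K$, with $\rv\circ f=\rho\circ\rv$ for some automorphism $\rho$ of $\RV$. Then $f$ extends to an automorphism of $K$ inducing $\rho$. In particular, every definable subset of $\RV^n$ is definable, with parameters, in the structure $\RV$. This remains true with an angular component.
\end{corollary}

\begin{proof}
Extend $f$ to an automorphism $\iota$ of the valued field which induces $\rho$. Given a small relatively algebraically closed difference subfield $F\supseteq E$, apply Proposition \ref{P:Lift} to $\iota\sigma\iota^{-1}$ on $\iota(F)$. Then $g\iota$ extends $f$ to $F$ and commutes with $\sigma$. Its image is relatively algebraically closed, because $g$ extends to an automorphism of the valued field. Conclude by back-and-forth. For the statement on $\RV$, take for $f$ the identity of a small model.
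\end{proof}

\section{Preservation of $\NTP_2$}\label{S:Main}

\subsection{A general preservation result}

\begin{theorem}\label{T:Main}
Let $K$ be a valued difference field of any characteristic, with or without an angular component. Suppose that $K$ is $\sigma$-Kaplansky, or that its theory eliminates field quantifiers. Then $K$ is $\NTP_2$ if and only if $\RV$ is. If there is an angular component, this holds if and only if the difference field $k$ and the ordered difference group $\Gamma$ are $\NTP_2$.
\end{theorem}

Call a formula in field variables \emph{flat} if it has the form $\theta(\rv P_1,\ldots,\rv P_l)$, where the $P_j$ are difference polynomials over $\Z$ and $\theta$ is a formula of $\RV$. These are the formulas without field quantifiers. The next lemma is a linear version of the familiar choice of a closest centre in one variable, as used in \cite{Che14}.

\begin{lemma}\label{L:Linear}
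Let $u:K^d\to K$ be linear and $X\subseteq K^d$ finite. There is a basis $\beta_1,\ldots,\beta_d$, definable from at most $d$ elements of $X$, such that every linear $u'$ with $\rv u'(\beta_i)=\rv u(\beta_i)$ for all $i$ satisfies $\rv u'(z)=\rv u(z)$ for all $z\in X$.
\end{lemma}

\begin{proof}
It suffices that $v(u(z))=\min_iv(c_iu(\beta_i))$ for all $z=\sum c_i\beta_i$ in $X$. Scale the elements of $X$ with non-zero last coordinate so that this coordinate is $1$. Let $\beta_d$ be one of them on which $v\circ u$ is largest, or the last standard vector if there are none. Each $z\in X$ is $c\beta_d+z'$, with $z'\in K^{d-1}$ and $v(cu(\beta_d))\geq v(u(z))$. So $v(u(z))=\min\{v(cu(\beta_d)),v(u(z'))\}$. Apply induction to the vectors $z'$.
\end{proof}

\begin{lemma}\label{L:Flat}
If $\RV$ is stably embedded and its induced structure is $\NTP_2$, then every flat formula $\varphi(x,y)$ is $\NTP_2$.
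\end{lemma}

\begin{proof}
The polynomials $P_j(x,b)$ lie in a space $K^d$ spanned by finitely many difference monomials in $x$, and evaluation at a point is a linear form on this space. For a $d$-tuple $\beta$ from $K^d$ and $\xi\in\RV^d$, let $\psi(\xi;y,\beta)$ say that $\xi=\rv\beta(x)$ for some $x$, and that $\varphi(x,y)$ holds for all such $x$.

Suppose that $\varphi$ has $\TP_2$. Take $M$ mutually indiscernible, $N$-inconsistent rows $(b_{ij})_j$, and $a$ realising $\{\varphi(x,b_{i0})\}_{i<M}$. Apply Lemma \ref{L:Linear} to evaluation at $a$ and the polynomials $P_j(x,b_{i0})$. Then $\rv\beta(a)$ satisfies all the $\psi(\xi;b_{i0},\beta)$. After discarding $d$ rows, the others are mutually indiscernible over $\beta$. So all paths through the $\psi(\xi;b_{ij},\beta)$ are consistent, while the rows are $N$-inconsistent. As $M$ is arbitrary, $\psi$ has $\TP_2$. This contradicts the assumption on $\RV$.
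\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
With an angular component, $\RV$ is interpretable in the disjoint union of $k$ and $\Gamma$. This union is $\NTP_2$ if both parts are, since $\NTP_2$ can be checked in one variable \cite{Che14}. So it suffices to show that $K$ is $\NTP_2$ if $\RV$ is. If field quantifiers are eliminated, this is Lemma \ref{L:Flat}.

Let $K$ be $\sigma$-Kaplansky and saturated. By Corollary \ref{C:Types} and Lemma \ref{L:Flat}, flat formulas are $\NTP_2$. Write $\langle X\rangle$ for the difference field generated by $X$, and $\cl(X)$ for its relative algebraic closure in $K$. Suppose that $\varphi(x,y)$ has $\TP_2$. We may assume that all variables are field variables.

\smallskip
\emph{Step I: a row on which the flat types are consistent.} Take a strongly indiscernible witness $(b_{ij})_{i<\omega_1,j\in\Q}$ with $N$-inconsistent rows. Let $J=[0,1]\cap\Q$ and $e_i=(b_{ij})_{j\notin J}$. For $j\in J$, let $E_{ij}$ enumerate $\cl(e_ib_{ij})$, in such a way that all $e_ib_{ij}E_{ij}$ have the same type. By Ramsey's theorem and compactness, we may assume that $(E_{ij})$ is strongly indiscernible, and that its sequence of rows is indiscernible over some $a\models\{\varphi(x,b_{i0})\}_i$.

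Let $q(x,E_{00})$ be the set of flat formulas over $E_{00}$ satisfied by $a$. Then $\bigcup_{i,j}q(x,E_{ij})$ is consistent, by the argument of \cite[Lemma 1.5]{BC14}. Namely, given $\psi\in q$ and $l<\omega$, group the rows in blocks of $l$. The conjunction of $l$ copies of $\psi$ is flat and is consistent on the first column of the grouped array. So it is consistent along some row of that array, and hence along every row.

Let $a'$ be a realisation. By Ramsey's theorem again, we may assume that each $(E_{ij})_{j\in J}$ is indiscernible over $a'$. Since $\ACVF$ is $\NIP$, among $\aleph_1$ mutually indiscernible sequences one remains indiscernible over any given countable set \cite[Chapter 4]{Sim15}. So for some $i$ the whole sequence $(\langle b_{ij}\rangle)_{j\in\Q}$ is indiscernible over $\langle a'\rangle$ in the valued field $\Omega$. Fix this $i$ and drop it from the notation.

\smallskip
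\emph{Step II: the missing part of the types.} Put $A=\cl(ea')$ and $F_j=\cl(E_ja')$. There is an isomorphism $\langle E_0a\rangle\to\langle E_0a'\rangle$ over $E_0$ sending $a$ to $a'$. The map it induces on leading terms is elementary, so it extends to an automorphism $\rho$ of $\RV$. Extend the isomorphism to an automorphism $\iota$ of the valued field $K$ inducing $\rho$. Let $\theta_0$ be the restriction of $\sigma^{-1}\iota\sigma\iota^{-1}$ to $F_0$. It is an $\RV$-trivial automorphism of $F_0$ over $\langle E_0a'\rangle$, and it maps $A$ onto $A$.

The sequence $(E_j)_{j\in J}$ is indiscernible over $A$. Let $g_j$ be an automorphism of the structure $K$ over $A$ sending the tuple $E_0$ to $E_j$. Put $\theta_j=g_j\theta_0g_j^{-1}$, an automorphism of $F_j$. All the $\theta_j$ agree on $A$.

\smallskip
\emph{Step III: amalgamation.} Fix $J_0\subseteq J$ of size $N$, and let $E=\cl(E_j:j\in J_0)$. We show that some $\RV$-trivial automorphism of $\Omega$ over $\langle Ea'\rangle$ extends all $\theta_j$ with $j\in J_0$.

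Let $j\in J_0$ and $I\subseteq J_0\setminus\{j\}$. Put $X=\langle Ea'\rangle\cup\bigcup_{l\in I}F_l$. Put $X_0=E_j\cup A$ if $I\neq\emptyset$, and $X_0=\langle E_ja'\rangle$ otherwise. In the claim, definability refers to the valued field $\Omega$.

\begin{claim*}
If $z\in F_j^{\alg}$ is definable over $X\cup\RV(\Omega)$, then it is definable over $X_0\cup\RV(\Omega)$.
\end{claim*}

Let $z$ be definable from $\langle a'\rangle$, from $\RV(\Omega)$, and from finite tuples $u$ in $E$ and $w$ in $\bigcup_{l\in I}F_l$. Let $b'=(b_l)_{l\in J_0\setminus\{j\}}$. Choose a finite part $e'$ of $e$ such that $z$, $u$ and $w$ are algebraic over $\langle a'e'b_j\rangle$, $\langle e'b_jb'\rangle$ and $\langle a'e'b'\rangle$ respectively. Choose $\delta>0$ such that no index of $e'$ lies in $(-\delta,1+\delta)$. The parts of the sequence indexed by $(-\delta,j)$ and $(j,1+\delta)$ are mutually indiscernible over $\langle a'e'b_j\rangle^{\alg}$. So an automorphism of $\Omega$ over this field moves $\langle b'\rangle$ into $\langle e\rangle$. It fixes $z$, and it moves $u$ into $E_j^{\alg}$ and $w$ into $A^{\alg}$. As $E_j$ and $A$ are Kaplansky, their algebraic closures are definable over them together with $\RV(\Omega)$. This proves the claim.

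The orbit of a finite tuple from $F_j$ under the $\RV$-trivial automorphisms over $X$ is finite, and is coded by a tuple in $F_j^{\alg}$. By the claim, it equals the orbit over $X_0$. By compactness, every $\RV$-trivial embedding $F_j\to\Omega$ over $X_0$ therefore extends to an $\RV$-trivial automorphism over $X$. Suppose that $\theta'$ is $\RV$-trivial over $\langle Ea'\rangle$ and extends $\theta_l$ for $l\in I$. Then $\theta'^{-1}\theta_j$ fixes $X_0$, so it has such an extension $\theta''$, and $\theta'\theta''$ extends $\theta_l$ for all $l\in I\cup\{j\}$. By induction we obtain $\theta$ extending all $\theta_j$ with $j\in J_0$.

\smallskip
\emph{Step IV: realisation.} Let $F$ be the compositum of $E$ and the $F_j$ with $j\in J_0$. It is stable under $\sigma$ and $\theta$. Proposition \ref{P:Lift}, with $\tau=\sigma\theta$, gives an $\RV$-trivial $g:F\to K$ over $E$ such that $g\sigma\theta=\sigma g$. On $\cl(E_0a)$ we have
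\[gg_j\iota\sigma=gg_j\sigma\theta_0\iota=g\sigma\theta g_j\iota=\sigma gg_j\iota.\]
The image $g(F_j)$ is relatively algebraically closed by Fact \ref{F:Kap}(3), and on leading terms $gg_j\iota$ is given by the automorphism $g_j\rho$ of $\RV$. So $gg_j\iota$ is elementary on $\cl(E_0a)$, by Corollary \ref{C:Types}. It sends $(a,b_0)$ to $(g(a'),b_j)$. Hence $g(a')$ satisfies $\varphi(x,b_j)$ for all $j\in J_0$, contradicting $N$-inconsistency.
\end{proof}

\subsection{Applications to Hahn fields}
The \emph{Hahn difference field} $k((\Gamma))$ carries the automorphism $\sum\alpha_\gamma t^\gamma\mapsto\sum\sigma(\alpha_\gamma)t^{\sigma\gamma}$. It is maximal, and the leading coefficient is an angular component. The statements on Hahn fields below hold whether or not this map is in the language.

For simple theories the next lemma is contained in a theorem of Milliet \cite[Theorem 5.6]{Mil}. As in his work and in \cite{CKS15}, we use the multiplicative translates of an additive subgroup.

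\begin{lemma}\label{L:LinClosed}
Let $(F,\sigma)$ be an $\NTP_2$ difference field such that $\Fix(\sigma)$ is infinite and $\sigma$ has infinite order. Then every non-zero $L\in F[\sigma^{\pm1}]$ is surjective on $F$.
\end{lemma}

\begin{proof}
We show that for each non-zero $M\in F[\sigma^{\pm1}]$ there is $c\neq0$ with $cL(F)+M(F)=F$. After multiplying on the right by powers of $\sigma$, write $L=\sum_{i=0}^d\sigma^il_i$ and $M=\sum_{i=0}^e\sigma^im_i$, with $l_0m_e\neq0$ and $e\geq1$. Consider the determinant of the operators $cL\sigma^s$ ($s<e$) and $M\sigma^s$ ($s<d$) in the right $F$-basis $(\sigma^j)_{j<d+e}$. It is a homogeneous polynomial in the $c_j=\sigma^{-j}(c)$, and the coefficient of $c_0\cdots c_{e-1}$ is a product of conjugates of $l_0$ and $m_e$. The tuples $(c_j)_{j<d+e}$ form a $\Fix(\sigma)$-vector space which spans $F^{d+e}$, by independence of characters. So they are Zariski dense, and the determinant is non-zero for some $c\neq0$. Then $1=cLP+MQ$ for some operators $P,Q$, as required.

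By the Ore condition, any finite intersection of groups $cL(F)$ with $c\neq0$ contains some $M(F)$ with $M\neq0$. So we can choose $c^{(0)},c^{(1)},\ldots$ such that $F\to\prod_{i<n}F/c^{(i)}L(F)$ is onto for all $n$. If the $\Fix(\sigma)$-vector space $L(F)$ were proper, it would have infinite index, and the cosets of these groups would witness $\TP_2$.
\end{proof}

\begin{theorem}\label{T:Hahn}
Let $K=k((\Gamma))$. Suppose that for some $n\geq1$ and $m\in\Z$ the equation $\sigma^n(x)=x^{p^m}$ has infinitely many solutions in $K$, and $\sigma^n\gamma\neq p^m\gamma$ for some $\gamma\in\Gamma$. Then $K$ is $\NTP_2$ if and only if $k$ and $\Gamma$ are $\NTP_2$, $\Gamma$ is $p$-divisible and $k$ is additively closed.
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorem \ref{T:Main}. Let $K$ be $\NTP_2$; then so are $k$ and $\Gamma$. If $p>1$, then $\{z^p-z:z\in K\}$ has finite index in $K$ by \cite[Theorem 3.1]{CKS15}. Monomials of distinct negative values which are not $p$-th powers lie in distinct cosets of it. So $k$ is perfect and $\Gamma$ is $p$-divisible.

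Let $T$ be the free abelian group on $\sigma$ and $\Phi$, or on $\sigma$ alone if $p=1$. It acts on $K$, $k$ and $\Gamma$. Put $\tau=\sigma^n\Phi^{-m}$, and let $\Delta$ be its fixed group in $\Gamma$, which is $T$-stable and of infinite index. Supports are well ordered, so $\Fix(\tau)\subseteq k((\Delta))$. Let $K'$ be the group of series whose support is disjoint from $\Delta$. It is spherically complete, and stable under $R_k$ and under multiplication by $\Fix(\tau)$. Let $L=\sum_{\theta\in S}\alpha_\theta\theta\in R_k$, where $\emptyset\neq S\subseteq T$ and all $\alpha_\theta\neq0$. We show that $K'\subseteq L(K)$.

Let $\gamma\notin\Delta$. Its stabiliser in $T$ meets $\tau^{\Z}$ trivially. So it is trivial, or else $p>1$ and it is generated by some $\tau'$ independent of $\tau$. In the second case $\Fix(\tau')$ contains $t^\gamma$ and is infinite. Also $\tau'$ has infinite order on $K$, since otherwise a non-trivial power of $\Phi$ would fix the infinite field $\Fix(\tau)$. By Lemma \ref{L:LinClosed}, non-zero elements of $k[\tau'^{\pm1}]$ are surjective on $K$, and hence on $k$, by taking constant coefficients. In both cases, the part of $L$ supported on one coset of the stabiliser is either zero or surjective on $k$.

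Given $z,x\in K'$, define $\gamma(x)$ by $\min_{\theta\in S}\theta\gamma(x)=v(z-Lx)$. If $\gamma(x)<\infty$, then $\gamma(x)\notin\Delta$, and the $\theta$ attaining the minimum are the elements of $S$ in one coset of its stabiliser. So adding a suitable $\beta t^{\gamma(x)}$ to $x$ increases $v(z-Lx)$. Lemma \ref{L:Zorn} gives $z\in L(K')$.

Thus $N=\{x\in K:\Fix(\tau)x\subseteq L(K)\}$ is a definable $\Fix(\tau)$-vector space containing $K'$. Suppose that $\alpha\in k\setminus L(k)$. Comparing constant coefficients gives $\alpha\notin N$. Choose $(\gamma_i)_{i<\omega}$ in distinct cosets of $\Delta$, and distinct $(c_j)_{j<\omega}$ in $\Fix(\tau)$. For fixed $i$, the conditions
\[t^{-\gamma_i}x\in c_j\alpha+N\]
are pairwise inconsistent. The first $l$ conditions on a path $f$ are satisfied by $\sum_{i<l}c_{f(i)}\alpha t^{\gamma_i}$. This is $\TP_2$, a contradiction. So $L(k)=k$.
\end{proof}

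\begin{corollary}\label{C:Zero}
Let the residue characteristic be 0.
\begin{enumerate}
\item A maximal valued difference field with an angular component, such that $\sigma$ has infinite order on $k$, is $\NTP_2$ if and only if $k$ and $\Gamma$ are.
\item A Hahn difference field $k((\Gamma))$ is $\NTP_2$ if and only if $k$ and $\Gamma$ are $\NTP_2$ and $\sigma$ has infinite order on $k$ or is the identity on $\Gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume $\Gamma\neq0$. Part (1) follows from Lemma \ref{L:LinClosed}, applied to $k$, and Theorem \ref{T:Main}. In (2), necessity follows from Theorem \ref{T:Hahn} with $n=1$ and $m=0$, since $\sigma$ has infinite order on an additively closed field. By (1), it remains to prove sufficiency when $\sigma$ has finite order on $k$ and fixes $\Gamma$. Let $k_0$ be the fixed field of $k$. Then $k((\Gamma))=k\otimes_{k_0}k_0((\Gamma))$ is interpretable in the valued field $k_0((\Gamma))$ with its angular component, which is $\NTP_2$ by \cite{Che14} (see \cite[Corollary 4.7]{CH14}).
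\end{proof}

\subsection{The role of the angular component}

\begin{proposition}\label{P:NoAc}
There is a maximal $\sigma$-Kaplansky field of residue characteristic 0 which has $\TP_2$, although $k$ is $\NTP_2$ and $\sigma$ is the identity on $\Gamma$.
\end{proposition}

Here $\Gamma$ is $\NIP$, like every ordered abelian group. So the assumption of enough constants cannot be dropped from the isometric transfer theorem \cite[Theorem 4.6]{CH14} along with the angular component.

\begin{proof}
Let $P,Q$ be linear orders with endpoints. Let $I\subseteq P\times Q$ be a bipartite graph with $\TP_2$ which contains all pairs having an endpoint as a coordinate. Let $<_1,<_2$ be the two lexicographic orders on $I$. Two points of $I$ have the same $s$-th coordinate if and only if the orders agree on the closed $<_s$-interval between them. So $(I,<_1,<_2)$ interprets the graph.

Let $G=\bigoplus_I\Z$, ordered in two ways by the sign of the coefficient at the $<_s$-largest index of the support. For $x\notin2G$, let $\ell_s(x)$ be the $<_s$-largest index with an odd coefficient. Then $\ell_s(x)\leq_s\ell_s(x')$ if and only if for each $y'\in x'+2G$ there is $y\in x+2G$ with $|y|\leq2|y'|$ in the $s$-th order. Moreover, $i$ is the $<_2$-least value of $\ell_2$ on $\ell_1^{-1}(i)$. So $G$ with both orders interprets $(I,<_1,<_2)$.

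Let $\Gamma$ and $\Delta$ be the two ordered groups. Order $\Gamma'=\Gamma\times\Delta$ lexicographically, with $\Delta$ convex, and put $\sigma(x,y)=(x,x+y)$. Then $\sigma-1$ identifies $\Gamma'/\Delta$ with $\Delta$, so $(\Gamma',\sigma)$ has $\TP_2$. Let $k_0\models\ACFA_0$, and give $K=k_0((\Gamma'))$ the coarsened valuation with value group $\Gamma$. It is maximal. Its residue field $k=k_0((\Delta))$ is $\NTP_2$ by Corollary \ref{C:Zero}, and additively closed by Lemma \ref{L:LinClosed}.

The units for the natural valuation of $k$ are exactly the elements $\sigma(x)/x$: given a unit $u$, solve $\sigma(x)=ux$ first in $k_0^\times$ and then by successive approximation. The valuation ring consists of the sums of two units, so it is definable. Hence $K$ interprets $(\Gamma',\sigma)$.
\end{proof}

\section{Open problems}\label{S:Open}

In characteristic $p$, our results do not decide the Hahn fields for which $k$ is not additively closed and the hypothesis of Theorem \ref{T:Hahn} fails. The proof of necessity needs an infinite fixed field. The proof of sufficiency uses additive closedness to solve the residual equation and to find rational points. The following seems to be the basic case.

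\begin{question}
Let $\Gamma$ be a non-zero ordered vector space over $\Q(\sigma)$, with $\sigma$ larger than every integer. Is the Hahn difference field $\mathbb{F}_p((\Gamma))$ $\NTP_2$?
\end{question}

For isometries, Theorem \ref{T:Hahn} applies as soon as $\sigma^n(x)=x^{p^m}$ has infinitely many solutions in $k$ for some $n\geq1$ and $m\neq0$.

\begin{question}
Let $k$ have characteristic $p$, with $\sigma$ of infinite order, and let $\sigma$ act trivially on $\Q$. If $k((\Q))$ is $\NTP_2$, must $k$ be additively closed?
\end{question}

\begin{thebibliography}{ChHr99}

\bibitem[AS02]{AS02} A. Abbes and T. Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. 124 (2002).

\bibitem[Azg10]{Azg10} S. Azg{\i}n, \emph{Valued fields with contractive automorphism and Kaplansky fields}, J. Algebra 324 (2010).

\bibitem[BC14]{BC14} I. Ben Yaacov and A. Chernikov, \emph{An independence theorem for $\NTP_2$ theories}, J. Symb. Log. 79 (2014).

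\bibitem[Boi21]{Boi} B. Boissonneau, \emph{Artin-Schreier extensions and combinatorial complexity in henselian valued fields}, arXiv:2108.12678.

\bibitem[ChHr99]{ChHr99} Z. Chatzidakis and E. Hrushovski, \emph{Model theory of difference fields}, Trans. Amer. Math. Soc. 351 (1999).

\bibitem[Che14]{Che14} A. Chernikov, \emph{Theories without the tree property of the second kind}, Ann. Pure Appl. Logic 165 (2014).

\bibitem[CH14]{CH14} A. Chernikov and M. Hils, \emph{Valued difference fields and $\NTP_2$}, Israel J. Math. 204 (2014), 299--327.

\bibitem[CKS15]{CKS15} A. Chernikov, I. Kaplan and P. Simon, \emph{Groups and fields with $\NTP_2$}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem[DGM25]{DGM} J. Dobrowolski, F. Gallinaro and R. Mennuni, \emph{Automorphisms of valued fields: amalgamation and existential closedness}, arXiv:2510.06021.

\bibitem[DH22]{DH} Y. Dor and E. Hrushovski, \emph{Specialization of difference equations and high Frobenius powers}, arXiv:2212.05366.

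\bibitem[DO15]{DO15} S. Durhan and G. Onay, \emph{Quantifier elimination for valued fields equipped with an automorphism}, Selecta Math. 21 (2015).

\bibitem[HH19]{HH19} Y. Halevi and A. Hasson, \emph{Eliminating field quantifiers in strongly dependent henselian fields}, Proc. Amer. Math. Soc. 147 (2019).

\bibitem[HK23]{HK23} Y. Halevi and I. Kaplan, \emph{Saturated models for the working model theorist}, Bull. Symb. Log. 29 (2023).

\bibitem[Isa08]{Isa08} I. M. Isaacs, \emph{Finite group theory}, Graduate Studies in Mathematics 92, Amer. Math. Soc., 2008.

\bibitem[Kap42]{Kap42} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. 9 (1942).

\bibitem[Kes24]{Kes} C. Kesting, \emph{Tameness properties in multiplicative valued difference fields with lift and section}, arXiv:2409.10406.

\bibitem[Kuh94]{Kuh94} F.-V. Kuhlmann, \emph{Quantifier elimination for henselian fields relative to additive and multiplicative congruences}, Israel J. Math. 85 (1994).

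\bibitem[Kuh10]{Kuh10} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[Kuh18]{Kuh18} F.-V. Kuhlmann, \emph{Subfields of algebraically maximal Kaplansky fields}, arXiv:1803.07792.

\bibitem[Mil19]{Mil} C. Milliet, \emph{$\NIP$, and $\NTP_2$ division rings of prime characteristic}, arXiv:1903.00442.

\bibitem[Rid17]{Rid17} S. Rideau, \emph{Some properties of analytic difference valued fields}, J. Inst. Math. Jussieu 16 (2017).

\bibitem[Sai20]{Sai} T. Saito, \emph{Graded quotients of ramification groups of local fields with imperfect residue fields}, arXiv:2004.03768.

\bibitem[Sim15]{Sim15} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge Univ. Press, 2015.

\end{thebibliography}

\end{document}
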